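\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Gk}{G^{(k)}(n,p)}

\begin{document}
\title{Ramsey properties of randomly perturbed dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dense graph can be made Ramsey for a clique with polynomially fewer random edges than the empty graph needs. We show that in uniformity $k\geq 3$ there is, as a rule, no such saving. For every complete $k$-uniform hypergraph other than $K_4^{(3)}$ and $K_5^{(4)}$, and for almost all $k$-uniform hypergraphs, a base hypergraph of small positive density does not change the threshold. For large cliques not even minimum codegree $(1-\varepsilon)n$ changes it. The tetrahedron $K_4^{(3)}$ is a true exception: the random $3$-uniform hypergraph makes all dense hypergraphs Ramsey for it simultaneously from $p=n^{-7/20}$ on, and this is best possible. For this simultaneous version of the problem we obtain the threshold for all complete hypergraphs.
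\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random hypergraphs and randomly perturbed dense hypergraphs}
We call a $k$-uniform hypergraph a \textit{$k$-graph}. The random $k$-graph $\Gk$ has vertex set $[n]=\{1,\dots,n\}$ and contains each $k$-set independently with probability $p=p(n)$. An event holds \textit{a.a.s.}\ if its probability is $1-o(1)$ as $n\to\infty$. A $k$-graph on $[n]$ is \textit{$\gamma$-dense} if it has at least $\gamma n^k$ edges.

Following Bohman, Frieze and Martin \cite{BFM}, we ask how many random edges must be added to an arbitrary dense $k$-graph to obtain an increasing property $\mathcal A$. We call $p^*$ a \textit{perturbed threshold} for $\mathcal A$ at density $\gamma$ if the following holds. For $p=\omega(p^*)$ and every sequence of $\gamma$-dense $k$-graphs $G_n$, the union $G_n\cup\Gk$ a.a.s.\ has $\mathcal A$. For $p=o(p^*)$ there is such a sequence for which it a.a.s.\ does not.

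One may also require that the same random edges work for all dense $k$-graphs at once. We call $p^*$ a \textit{simultaneous threshold} if the event that $G\cup\Gk$ has $\mathcal A$ for every $\gamma$-dense $G$ holds a.a.s.\ for $p=\omega(p^*)$ and fails a.a.s.\ for $p=o(p^*)$.

\subsection{Ramsey properties of random hypergraphs}
We write $G\rightarrow(H)$ if every red-blue-colouring of the edges of $G$ has a monochromatic copy of $H$. A $k$-graph $H$ with $v(H)>k$ vertices and $e(H)\geq 2$ edges is \textit{strictly balanced} if
$$m_k(H):=\frac{e(H)-1}{v(H)-k}>\frac{e(J)-1}{v(J)-k}$$
for every $J\subsetneq H$ with $v(J)>k$. The complete $k$-graph $K_t^{(k)}$ with $t>k$ is an example, because $(\binom jk-1)/(j-k)$ is the average of $\binom{i}{k-1}$ over $k\leq i<j$ and therefore increases with $j$.

R\"odl and Ruci\'nski \cite{RR93,RR95} found the Ramsey thresholds of random graphs. For hypergraphs, part (i) below is due to Friedgut, R\"odl and Schacht and to Conlon and Gowers, and part (ii) to Nenadov, Person, \v{S}kori\'c and Steger.

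\begin{theorem}[\cite{FRS,CG,NPSS}]\label{known}
Let $H$ be a strictly balanced $k$-graph with a vertex of degree at least two. There are constants $c,C>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $p\geq Cn^{-1/m_k(H)}$, then a.a.s.\ $\Gk\rightarrow(H)$.
\item If $H$ is complete and $p\leq cn^{-1/m_k(H)}$, then a.a.s.\ $\Gk\nrightarrow(H)$.
\end{enumerate}
\end{theorem}

\subsection{Ramsey properties of randomly perturbed graphs and hypergraphs}
Krivelevich, Sudakov and Tetali \cite{KST} raised the problem of finding perturbed Ramsey thresholds and solved it for triangles. The larger cliques were settled by Powierski \cite{Pow} and by Das and Treglown \cite{DT}.

\begin{theorem}[\cite{KST,Pow,DT}]\label{graphs}
Let $k=2$ and $0<\gamma<\frac14$. The perturbed threshold for being Ramsey for $K_t$ is $n^{-1}$ if $t=3$, it is $n^{-1/2}$ if $t=4$, and for $t\geq5$ it is $n^{-1/\mu}$, where
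$$\mu=\frac{\binom t2}{t-2+2/(\lceil t/2\rceil+1)}.$$
\end{theorem}

Each of these values is smaller than $n^{-1/m_2(K_t)}$ by a power of $n$. The closest work on hypergraphs is that of Aigner-Horev, Hefetz and Schacht \cite{AHS}. They treated expanded cliques, the linear $3$-graphs obtained by adding a private vertex to each edge of a complete graph. We know of no earlier result for complete hypergraphs.

\subsection{Our results}
Our first theorem shows that the saving in Theorem~\ref{graphs} does not carry over to higher uniformities.

\begin{theorem}\label{cliques}
Let $t>k\geq3$ with $(k,t)\notin\{(3,4),(4,5)\}$, let $H=K_t^{(k)}$ and let $0<\gamma<k^{-k}$. There are a constant $c>0$ and $\gamma$-dense $k$-graphs $G_n$ such that for $p\leq cn^{-1/m_k(H)}$ we a.a.s.\ have
$$G_n\cup\Gk\nrightarrow(H).$$
\end{theorem}

By Theorem~\ref{known}(i), the perturbed threshold and the simultaneous threshold both equal the unperturbed threshold $n^{-1/m_k(H)}$. For large cliques this persists when the base hypergraph is almost complete, even in the strong sense of codegrees.

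\begin{theorem}\label{codegree}
For all $k\geq3$ and $\varepsilon>0$ there is $t_0$ such that for $H=K_t^{(k)}$ with $t\geq t_0$ the conclusion of Theorem~\ref{cliques} holds with $k$-graphs $G_n$ in which every $(k-1)$-set lies in at least $(1-\varepsilon)n$ edges.
\end{theorem}

The phenomenon is not special to cliques.

\begin{theorem}\label{almostall}
Let $k\geq3$ and $0<\gamma<k^{-k}$. The proportion of $k$-graphs $H$ on $[t]$ that are strictly balanced and satisfy the conclusion of Theorem~\ref{cliques} tends to $1$ as $t\to\infty$.
\end{theorem}

Our last theorem deals with the two cliques left out of Theorem~\ref{cliques}. Their unperturbed thresholds are $n^{-1/3}$ and $n^{-1/4}$.

\begin{theorem}\label{small}
\begin{enumerate}[label=(\roman*)]
\item\label{K4one} For every $\gamma>0$ there is $C>0$ such that for $p\geq Cn^{-7/20}$ a.a.s.\ every $\gamma$-dense $3$-graph $G$ satisfies $G\cup G^{(3)}(n,p)\rightarrow(K_4^{(3)})$.
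\item\label{K4zero} If $\gamma<3^{-3}$ and $p=o(n^{-7/20})$, then a.a.s.\ some $\gamma$-dense $3$-graph $G$ satisfies $G\cup G^{(3)}(n,p)\nrightarrow(K_4^{(3)})$.
\item\label{K5zero} If $\gamma<4^{-4}$ and $p=o(n^{-1/4})$, then a.a.s.\ some $\gamma$-dense $4$-graph $G$ satisfies $G\cup G^{(4)}(n,p)\nrightarrow(K_5^{(4)})$.
\end{enumerate}
\end{theorem}

Hence for $0<\gamma<k^{-k}$ and all $t>k\geq3$ the simultaneous threshold for $K_t^{(k)}$ is $n^{-1/m_k(K_t^{(k)})}$, with the single exception of $K_4^{(3)}$, where it is $n^{-7/20}$.

In \ref{K4zero} and \ref{K5zero} the hypergraph $G$ depends on the random edges, so we do not determine the perturbed threshold for these two cliques. For $K_4^{(3)}$, part \ref{K4one} shows that it is at most $n^{-7/20}$, which is polynomially below the unperturbed threshold.

\section{Preliminaries \& Notation}

We identify a $k$-graph with its edge set when the vertex set is clear. We write $F[U]$ for the subhypergraph induced by $U$ and $d(v)$ for the degree of a vertex. For a $3$-graph $\Gamma$ we put $N_\Gamma(xx')=\{y: xx'y\in\Gamma\}$. A \textit{simplex} is a copy of $K_{k+1}^{(k)}$. Throughout, $R=\Gk$ and $n$ is sufficiently large.

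Besides Chernoff's inequality we use the following standard results. The first is a consequence of Janson's inequality.

\begin{lemma}[see {\cite[Theorem 2.14]{JLR}}]\label{janson}
For every $k$-graph $J$ with at least one edge there is $c_J>0$ such that the following holds. Given at least $\eta n^{v(J)}$ injections $V(J)\to[n]$, the probability that none of them embeds $J$ into $\Gk$ is at most
$$\exp\Big(-c_J\eta^2\min_{J'\subseteq J,\ e(J')\geq1}n^{v(J')}p^{e(J')}\Big).$$
\end{lemma}

\begin{lemma}[Erd\H{o}s and Simonovits \cite{ES}]\label{supersat}
For all $\gamma>0$ and $M\in\mathbb N$ there is $\xi>0$ such that the complete $3$-partite $3$-graph $K_{M,M,M}$ has at least $\xi n^{3M}$ embeddings into every $\gamma$-dense $3$-graph on $[n]$.
\end{lemma}

\begin{lemma}[Tarsi, see \cite{AL}]\label{tarsi}
A minimally unsatisfiable CNF formula has more clauses than variables.
\end{lemma}

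\section{Proofs}

\subsection{Proof of Theorem \ref{cliques}}
We colour the dense $k$-graph red and declare some other $k$-sets to be blue in advance, so that no monochromatic copy of $H$ can use an edge of the dense $k$-graph. It then remains to colour $R$ subject to these prescriptions. We show that a minimal obstruction to this would be too dense to occur in $R$. This way of proving a $0$-statement goes back to R\"odl and Ruci\'nski \cite{RR93}, and Lemma~\ref{clusters} is a variant of the counting of growth sequences in \cite{NS,NPSS}.

For now, let $H$ be any strictly balanced $k$-graph with $t$ vertices, $h$ edges and $m:=m_k(H)\geq1$. A \textit{cluster} is a union $F=K_1\cup\dots\cup K_L$ of copies of $H$ in which each $K_i$ with $i>1$ has an edge inside and an edge outside $K_1\cup\dots\cup K_{i-1}$. The step $i>1$ is \textit{regular} if it adds $t-k$ vertices, and \textit{irregular} otherwise. A family of copies is \textit{connected} if it becomes a connected graph when we join copies that share an edge. The union of a connected family is a cluster. Put
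$$\varphi(F)=v(F)-e(F)/m.$$

\begin{lemma}\label{clusters}
Regular steps preserve $\varphi$ and irregular steps decrease it. Moreover, the following holds for $p=cn^{-1/m}$ with $c=c(n)\leq 1/(8t^{2k})$.
\begin{enumerate}[label=(\roman*)]
\item\label{clcount} For every real $a$, the sum of $e(F)$ over all clusters $F\subseteq R$ with $-t\leq\varphi(F)\leq a$ has expectation $O(cn^a)$.
\item\label{clsparse} A.a.s.\ every cluster $F\subseteq R$ satisfies $e(F)\leq m\,v(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi(H)=k-1/m$, and all values of $\varphi$ are multiples of $1/(h-1)$. Let $J$ consist of the vertices and edges of $K_i$ that are present before step $i$. This step changes $\varphi$ by $\varphi(H)-\varphi(J)$. In a regular step $J$ is a single edge and the change is $0$. Otherwise $J\subsetneq K_i$ and $v(J)>k$, so the change is negative by strict balancedness. It is never below $-t$. Thus a cluster with $\varphi\geq-t$ has at most $D=(k+t)(h-1)$ irregular steps.

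We count the isomorphism types of such clusters with $L$ copies. Label the vertices of each $K_i$ by $V(H)$. Call $K_1$ and the irregular copies \textit{roots}. As the parent of a regular copy choose an earlier copy that contains its old edge. The resulting forest can be drawn as one of at most $4^L$ plane forests. For each regular copy we record how it is glued to its parent, in at most $t^{2k}$ ways. For each vertex of each root we record either that it is new or one earlier copy and label under which it occurs, in at most $tL+1$ ways. These data determine $F$ up to isomorphism.

Since $L\leq e(F)\leq hL$, the expected number of copies of $F$ in $R$ is at most $n^{v(F)}p^{e(F)}\leq c^Ln^{\varphi(F)}$. So the expectation in \ref{clcount} is at most
$$n^a\sum_{L\geq1}hL\,(4t^{2k}c)^L(tL+1)^{t(D+1)}=O(cn^a).$$
If some cluster has $\varphi<0$, then its shortest initial segment with $\varphi<0$ satisfies $-t\leq\varphi\leq-1/(h-1)$. Hence \ref{clsparse} follows from \ref{clcount} and Markov's inequality.
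\end{proof}

A \textit{pattern} for $H$ is a pair $(G,B)$ of edge-disjoint $k$-graphs on $[n]$ such that every copy of $H$ in $K_n^{(k)}$ with an edge in $G$ also has an edge in $B$. The $k$-sets outside $G\cup B$ are \textit{free}. The pattern has \textit{defect at most $b$} if in every copy of $H$ with no edge in $G$, all but at most $b$ vertices lie in a free edge of that copy.

A colouring of a subhypergraph of $R\setminus G$ is \textit{admissible} if all its edges in $B$ are blue and it has no monochromatic $H$. If $R\setminus G$ has an admissible colouring, then colouring $G$ red shows that $G\cup R\nrightarrow(H)$.

\begin{lemma}\label{core}
Let $(G,B)$ be a pattern with defect at most $b<t$, and suppose that $R\setminus G$ has no admissible colouring. Then there are a connected family $\mathcal K$ of copies of $H$ in $R$, with union $F$, and a non-empty set $U\subseteq V(F)$ such that
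\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} every member of $\mathcal K$ has at most $b$ vertices outside $U$;
\item\label{C2} every $v\in U$ lies in some $K\in\mathcal K$ with $V(K)\subseteq U$ such that for each edge $e$ of $K$ there is $K_e\in\mathcal K$ with $E(K_e)\cap E(K)=\{e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour the edges in $B$ blue. A colouring of the free edges of $R$ is admissible exactly if it meets two kinds of requirements: each copy of $H$ in $R\setminus G$ has a red edge, and each copy consisting of free edges has a blue edge. Take a minimal unsatisfiable set of requirements. Let $\mathcal P$ be the family of copies for which it demands a red edge, and $\mathcal N$ the family for which it demands a blue edge. By minimality $\mathcal K=\mathcal P\cup\mathcal N$ is connected. Every member of $\mathcal P$ has a free edge, so $\mathcal N\neq\varnothing$. Let $U$ be the set of vertices covered by $\mathcal N$.

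Let $K\in\mathcal N$ and take a colouring that meets all other requirements. Then $K$ is red. Recolouring an edge $e$ of $K$ blue must make some $K_e\in\mathcal P$ blue, and $K_e$ shares only the edge $e$ with $K$. This proves \ref{C2}. With the colours exchanged, the same argument shows that each free edge of a member of $\mathcal P$ lies in a member of $\mathcal N$. This proves \ref{C1}.
\end{proof}

In view of Lemma~\ref{clusters}\ref{clsparse}, our task is to find a pattern for which every such $F$ has $e(F)>m\,v(F)$. This inequality holds whenever
\begin{equation}\label{degrees}
\begin{split}
&\text{each $v\in U$ lies in more than $km$ edges of $F[U]$, and}\\
&\text{each $z\in V(F)\setminus U$ lies in at least $m$ edges of $F[U\cup\{z\}]$.}
\end{split}
\end{equation}

\begin{lemma}\label{cliquedeg}
Suppose that $H=K_t^{(k)}$ and $b\leq t-k$ in Lemma~\ref{core}. Then each $v\in U$ lies in at least $\binom{2t-k-1-b}{k-1}$ edges of $F[U]$, and each $z\in V(F)\setminus U$ lies in at least $\binom{t-b}{k-1}$ edges of $F[U\cup\{z\}]$.
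\end{lemma}

\begin{proof}
The second claim is immediate from \ref{C1}. For the first, take $K$ from \ref{C2}. As $H$ is complete, $V(K_e)\cap V(K)=e$ for every edge $e$ of $K$. Let $S\subseteq V(K)\setminus\{v\}$ have size $j\leq k-1$ and choose an edge $e\supseteq S\cup\{v\}$ of $K$. At least $\binom{t-k-b}{k-1-j}$ edges of $K_e$ lie in $U$ and meet $V(K)$ exactly in $S\cup\{v\}$. Summing over $S$ gives
$$\sum_{j=0}^{k-1}\binom{t-1}{j}\binom{t-k-b}{k-1-j}=\binom{2t-k-1-b}{k-1}$$
distinct edges.
\end{proof}

Split $[n]$ into classes $V_1,\dots,V_k$ of almost equal size, with indices taken modulo $k$. Let $G^*$ consist of the $k$-sets that meet every class. It is $\gamma$-dense for any fixed $\gamma<k^{-k}$. Let $B^*$ consist of the $k$-sets that, for some $i$, have two vertices in $V_i$, none in $V_{i-1}$ and one in each other class. A set of more than $k$ vertices that meets all classes contains a member of $B^*$. So $(G^*,B^*)$ is a pattern for every $K_t^{(k)}$ with $t>k$.

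In a set that misses $V_{i-1}$, all members of $B^*$ have their two vertices in $V_i$. We also note that
\begin{equation}\label{three}
\text{every $(k+1)$-set contains at most three members of $B^*$.}
\end{equation}
Indeed, if it meets all classes, then it contains exactly one. Otherwise these members all arise by deleting a vertex from the same class, in which the set has at most three vertices.

\begin{proof}[Proof of Theorem \ref{cliques}]
Take $G_n=G^*$ and assume that $R$ satisfies Lemma~\ref{clusters}\ref{clsparse}. Suppose for a contradiction that $R\setminus G^*$ has no admissible colouring.

We first bound the defect. Let $T$ be a $t$-set with no edge of $G^*$, and let $v\in T$ lie in no free subset of $T$. Take a $k$-set $e$ with $v\in e\subseteq T$. Then $e\in B^*$, and replacing any vertex of $e\setminus\{v\}$ by any vertex of $T\setminus e$ gives a member of $B^*$ again. So all of $T\setminus\{v\}$ lies in one class. This forces $k=3$, and $v$ is then the only vertex of $T$ outside that class. Hence the defect is $0$ for $k\geq4$ and at most $1$ for $k=3$. Let $\mathcal K$, $F$ and $U$ be given by Lemma~\ref{core}.

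\smallskip
\textit{Case 1: $k\geq4$ and $t\geq k+2$.} Here $U=V(F)$. Put $u=t-k\geq2$. We claim that
$$\binom{2t-k-1}{k-1}\Big/\binom{t-1}{k-1}=\prod_{i=1}^{k-1}\frac{2u+i}{u+i}\geq\frac{u+k}{u}.$$
For $k=3$ the inequality is equivalent to $(u-2)(u+1)\geq0$. Passing from $k$ to $k+1$ with $u$ fixed multiplies the product by $\frac{2u+k}{u+k}$ and the right-hand side only by $\frac{u+k+1}{u+k}$, which proves the claim. Since $km<\frac ku\binom tk=\frac{u+k}{u}\binom{t-1}{k-1}$, Lemma~\ref{cliquedeg} gives \eqref{degrees}, a contradiction.

\smallskip
\textit{Case 2: $k=3$ and $t\geq6$.} Here $m=(t^2+2)/6$. We have $\binom{t-1}2\geq m$, and $\binom{2t-5}{2}>3m$ because $3t^2-22t+28>0$. Again Lemma~\ref{cliquedeg} gives \eqref{degrees}.

\smallskip
\textit{Case 3: $k=3$ and $t=5$.} Here $m=9/2$. Each edge of $F$ distributes one unit among its vertices. An edge of $F[U]$ gives $1/3$ to each. Any other edge has exactly one vertex $z\notin U$; it gives $9/(2d(z))$ to $z$ and splits the rest equally. Thus every $z\notin U$ receives $9/2$ in total. We have $d(z)\geq6$, and $d(z)\geq9$ if $z$ lies in two members of $\mathcal K$. So an edge at $z$ gives each of its other two vertices at least $1/8$, and at least $1/4$ in the latter situation.

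It suffices to show that each $v\in U$ receives more than $9/2$. Take $K$ from \ref{C2} and consider the six cliques $K_e$ with $v\in e$. Each has two vertices outside $K$, at least one of them in $U$. So $v$ lies in at least ten edges of $F[U]$: six in $K$ and, for each of the four $a\in V(K)\setminus\{v\}$, one that meets $V(K)$ in $\{v,a\}$.

Suppose that two of the six cliques lie within $U$. Then for three choices of $a$ there are two such edges, and a further edge meets $V(K)$ only in $v$. So $v$ receives at least $14/3>9/2$.

Otherwise at least five of the six cliques have a vertex outside $U$. Suppose that $z\notin U$ lies in $\ell\geq1$ of them and that these cover $r$ vertices of $V(K)\setminus\{v\}$. Then at least $r+1$ edges contain both $v$ and $z$. They give $v$ at least $3/8$ if $r=2$, where $\ell=1$; at least $1$ if $r=3$, where $2\leq\ell\leq3$; and at least $5/4$ if $r=4$. In the first two situations this is at least $\ell/3$. Hence $v$ receives at least $\frac{10}3+\min\{\frac54,\frac53\}>\frac92$.

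\smallskip
\textit{Case 4: $k\geq5$ and $t=k+1$.} Here $m=k$. This time let $F$ be a minimal subhypergraph of $R\setminus G^*$ without an admissible colouring. By minimality each of its edges lies in a simplex and its simplices form a connected family. So $F$ is a cluster and has a vertex $v$ with $d(v)\leq k^2$. By the Kruskal--Katona theorem, any $2k+2$ sets of size $k$ contain at least
$$\binom{k+1}{k-1}+\binom{k}{k-2}+\binom{k-2}{k-3}>k^2$$
sets of size $k-1$. Therefore $v$ lies in at most $2k+1$ simplices of $F$.

Fix an admissible colouring of $F-v$ and regard the free edges at $v$ as variables. Consider a simplex containing $v$. If its edge opposite $v$ is blue, it yields a \textit{positive} clause, demanding that one of its variables be red. By \eqref{three} this clause has at least $k-3\geq2$ variables. If the opposite edge is red and the other $k$ edges are free, it yields a \textit{negative} clause, demanding that one of them be blue. Otherwise it yields no clause. Any two clauses share at most one variable.

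The resulting formula is unsatisfiable. Pass to a minimally unsatisfiable subformula. It has at most $2k+1$ clauses, so at most $2k$ variables by Lemma~\ref{tarsi}. Three negative clauses would contain at least $3k-3>2k$ variables, so there are at most two.

Choose one variable from each negative clause to be blue and make all others red. A positive clause can only fail if two distinct variables were chosen and it consists of exactly these. If there is at most one negative clause, or if the two share a variable, we can choose at most one variable in total. If there are two disjoint ones, we can choose among $k^2>2k+1$ pairs. In all cases some choice satisfies the subformula, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{codegree} and \ref{almostall}}
Both proofs consist of verifying \eqref{degrees} for a suitable pattern.

\begin{proof}[Proof of Theorem \ref{codegree}]
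We may assume $\varepsilon<1$. Let $q=\lceil4/\varepsilon\rceil$ and label the pairs in $[n]$ independently and uniformly with $q$ labels. A triple carries three different labels with probability at least $1-3/q$. By Chernoff's inequality we can fix a labelling in which every pair lies in at least $(1-\varepsilon)n+k$ such triples. Let $G$ consist of the $k$-sets whose pairs carry at least three labels, and $B$ of those whose pairs carry exactly two. Every $(k-1)$-set contains a pair, so it lies in at least $(1-\varepsilon)n$ edges of $G$.

We check that $(G,B)$ is a pattern when $t$ is large. Let $T$ be a $t$-set containing an edge of $G$. By Ramsey's theorem, $T$ has a subset $Q$ of size at least $qk$ whose pairs all carry the same label $a$. Take $Q$ maximal. There is a vertex $z\in T\setminus Q$, and by maximality some pair $zx$ with $x\in Q$ does not have label $a$. Moreover, there are $k$ vertices of $Q$ joined to $z$ by the same label $a'$. If $a'\neq a$, then $z$ and $k-1$ of these vertices form a member of $B$. If $a'=a$, then $z$, $x$ and $k-2$ of them do.

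The free $k$-sets are those carrying a single label. By Ramsey's theorem the defect is therefore at most some $b=b(k,q)$. As $t\to\infty$ we have $km\sim t^{k-1}/(k-1)!$, and the two bounds in Lemma~\ref{cliquedeg} are asymptotic to $2^{k-1}km$ and $km$. So \eqref{degrees} holds for large $t$, and the theorem follows from Lemmas~\ref{clusters} and~\ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almostall}]
Let $H=G^{(k)}(t,\frac12)$; in this proof asymptotics refer to $t\to\infty$. Chernoff's inequality and union bounds show that with probability $1-o(1)$ the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item We have $e(H)\sim\frac12\binom tk$, and so $m:=\frac{e(H)-1}{t-k}\sim\frac{t^{k-1}}{2\cdot k!}$.
\item Every set of $s$ vertices with $1\leq s\leq t/2$ meets $(\frac12+o(1))\big(\binom tk-\binom{t-s}k\big)$ edges. In particular, all degrees are $(1+o(1))km$.
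\item For all disjoint vertex sets $T$ and $W$ with $|T|=k-2$ and $|W|\geq\sqrt t$, some edge consists of $T$ and two vertices of $W$.
\end{enumerate}

The quotient $\big(\binom tk-\binom{t-s}k\big)/s$ decreases with $s$, so the set in (b) meets at least $(\frac74-o(1))ms>ms$ edges. Hence every $J\subsetneq H$ with $v(J)\geq t/2$ has $e(J)-1<m(v(J)-k)$. If $k<v(J)<t/2$, comparison with a clique gives $\frac{e(J)-1}{v(J)-k}\leq(1+o(1))\frac{(t/2)^{k-1}}{k!}<m$. Thus $H$ is strictly balanced.

A copy of $H$ with an edge in $G^*$ meets all classes and has at least $t/k$ vertices in some $V_i$. Apply (c) to these vertices and to one vertex from each class other than $V_i$ and $V_{i-1}$. This gives an edge in $B^*$, so $(G^*,B^*)$ is a pattern for $H$. Edges within a class are free, and by (c) any $\sqrt t+k$ vertices of $H$ span an edge. So the defect is at most $b=k(\sqrt t+k)$.

Take $F$ and $U$ from Lemma~\ref{core}. A vertex $v\in U$ lies in two members of $\mathcal K$ that share only one edge. So it lies in at least $(2+o(1))km-1-bt^{k-2}>km$ edges of $F[U]$. A vertex $z\notin U$ lies in at least $(1+o(1))km-bt^{k-2}\geq m$ edges of $F[U\cup\{z\}]$. This is \eqref{degrees}, and Lemma~\ref{clusters}\ref{clsparse} completes the proof.
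\end{proof}

\subsection{The cliques $K_4^{(3)}$ and $K_5^{(4)}$ and the proof of Theorem \ref{small}}
Let us first explain the exponent $7/20$. For $H=K_4^{(3)}$, a simplex with three vertices in $V_i$ and one in $V_{i+1}$ has just one free edge, which is forced to be red. Four forced edges can form a simplex within $V_i$. The whole configuration has $8$ vertices and $16$ edges, so about $n^8p^{16}$ edges of $B^*$ have to be red after all. Each of them shares its pair in $V_i$ with about $n^2p^4$ red edges leading to $V_{i-1}$. This produces about $n^{10}p^{20}$ red simplices that use $G^*$. They can be destroyed by deleting a negligible part of $G^*$ as long as $n^{10}p^{20}=o(n^3)$.

We begin by making this precise. A \textit{component} of $R$ is a maximal connected family of simplices. Given a colouring of $R$, call a $(k+1)$-set \textit{dangerous} if it meets all classes $V_i$ and its $k-1$ subsets of size $k$ outside $G^*$ are red edges of $R$. One of these edges belongs to $B^*$.

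\begin{proof}[Proof of Theorem \ref{small}\ref{K4zero} and \ref{K5zero}]
It suffices to show that $R$ a.a.s.\ has a colouring with no monochromatic simplex and $o(n^k)$ dangerous sets. Indeed, let $G$ consist of the edges of $G^*\setminus R$ that lie in no dangerous set, and colour $G$ red. Then $G$ is a.a.s.\ $\gamma$-dense. A monochromatic simplex in $G\cup R$ would use an edge of $G$, and its vertex set would be dangerous, which is impossible.

In both parts we start with a colouring of $R$ given by Theorem~\ref{known}(ii) and recolour blue all edges that lie in no simplex. Distinct components share no edges, so we may recolour them separately.

\ref{K4zero} Consider a component with at most four simplices. Each of them has an edge that lies in no other simplex. Colour the edges of the component blue if they are in $B^*$ and red otherwise. Then, in each simplex without an edge in $B^*$, recolour one such private edge blue. By \eqref{three} no simplex is monochromatic.

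Now every red edge in $B^*$ lies in a cluster $F$ that is the union of five simplices. The quantity $20v(F)-7e(F)$ equals $52$ for one simplex. It drops by $1$ in a regular step and by at least $7$ in an irregular one. A regular step creates exactly one simplex, since the new vertex has degree three. So $F$ has four regular steps or an irregular one, and $20v(F)-7e(F)\leq48$. By Markov's inequality there are a.a.s.\ only $o(n^{48/20})$ red edges in $B^*$.

Let $p_0=n^{-7/20}\geq p$. By Chernoff's inequality, a.a.s.\ every pair lies in at most $2np_0$ edges of $R$. Exposing the edges at a pair first and applying the inequality again, we see that a.a.s.\ every pair lies in at most $4n^2p_0^4=4n^{3/5}$ simplices. A dangerous set consists of a red edge $xx'y\in B^*$, with $x$ and $x'$ in the same class, and a red edge $xx'z$. The latter lies in a simplex of $R$, which leaves at most $8n^{3/5}$ choices for $z$. So there are $o(n^{12/5+3/5})=o(n^3)$ dangerous sets.

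\ref{K5zero} Consider a component whose union is a cluster $K_1\cup\dots\cup K_L$ with only regular steps. As above, its simplices are exactly $K_1,\dots,K_L$. Colour one edge of $K_1$ blue and go through the $K_i$ in order. When we reach $K_i$, exactly one of its edges is coloured. By \eqref{three}, one of the other four is not in $B^*$. Give it the opposite colour and make the remaining three blue.

Now every red edge in $B^*$ lies in a cluster with an irregular step. Since $m=4$, such a cluster has $\varphi\leq4-\frac14-\frac14=\frac72$. By Lemma~\ref{clusters} with $c=o(1)$, there are a.a.s.\ $o(n^{7/2})$ such edges. A dangerous set consists of such an edge $xx'yz$, with $x$ and $x'$ in the same class, and a vertex $w$ with $xx'yw,xx'zw\in R$. By Chernoff's inequality there are a.a.s.\ at most $2n^{1/2}$ such $w$ for every choice of $x,x',y,z$. So there are $o(n^4)$ dangerous sets.
\end{proof}

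For the $1$-statement we cannot afford a union bound over the colourings of the dense $3$-graph, nor even over those of $R$. We use the following container lemma instead. It applies the graph container argument of Kleitman and Winston \cite{KW} to each pair of vertices. The point is that all fingerprints are drawn from one random sample of $O(n^{2/5})$ vertices, which keeps the number of outcomes small.

A \textit{system} assigns two sets $C_{xx'},D_{xx'}\subseteq[n]$ to every pair $xx'$ in $[n]$. A \textit{conflict} of a system with a $3$-graph $\Gamma$ is a quadruple $(x,x',y,z)$ of distinct vertices with $y\in C_{xx'}$, $z\in D_{xx'}$ and $xyz,x'yz\in\Gamma$.

\begin{lemma}\label{containers}
For every $\delta>0$ there is $A>0$ such that for large $n$ there is a family $\mathfrak S$ of at most $\exp(An^{12/5})$ systems with the following property. For every $K_4^{(3)}$-free $3$-graph $\Gamma$ on $[n]$, some system in $\mathfrak S$ satisfies
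\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $N_\Gamma(u)\subseteq C_u$ for every pair $u$;
\item\label{S2} $\sum_u|N_\Gamma(u)\setminus D_u|\leq An^{13/5}$;
\item\label{S3} it has at most $\delta n^4$ conflicts with $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil n^{2/5}\rceil$ and $\ell=\lfloor4/\delta\rfloor+1$. Given $\Gamma$, choose independent sequences $S_0,S_1,\dots,S_\ell$, each of $s$ independent uniformly random vertices. For a pair $u=xx'$ and a vertex $z$ put
$$L_u(z)=\{y: xyz,\,x'yz\in\Gamma\}.$$
As $\Gamma$ is $K_4^{(3)}$-free, $L_u(z)$ is disjoint from $N_\Gamma(u)$ whenever $z\in N_\Gamma(u)$.

For each $u$ start with $C_u=[n]$. In round $j=1,2,\dots$ let
$$Z_{u,j}=\{z\in N_\Gamma(u):|L_u(z)\cap C_u|\geq\delta n/4\}.$$
If $S_j$ contains a vertex of $Z_{u,j}$, we \textit{select} the first such vertex $z$ and remove $L_u(z)$ from $C_u$. Otherwise we stop and put $Z_u=Z_{u,j}$. Each selection removes at least $\delta n/4$ vertices, so we stop by round $\ell$. No vertex of $N_\Gamma(u)$ is ever removed, which gives \ref{S1}.

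The set $Z_{u,j}$ is determined by $S_1,\dots,S_{j-1}$, and $a(1-a/n)^s\leq n/s$ for all $0\leq a\leq n$. Hence $\mathbb E|Z_u|\leq\ell n/s$. With probability at least $1/2$ we therefore have $\sum_u|Z_u|\leq\ell n^3/s\leq\ell n^{13/5}$.

Using the final sets $C_u$, let $D_u$ consist of the vertices $z$ for which at most $\delta s/2$ terms of $S_0$ lie in $L_u(z)\cap C_u$. There are at most $n^3$ sets $L_u(z)\cap C_u$, and they are independent of $S_0$. By Chernoff's inequality, a.a.s.\ the proportion of terms of $S_0$ in each of them differs from its density in $[n]$ by at most $\delta/4$.

Fix samples for which both events hold. Then $N_\Gamma(u)\setminus D_u\subseteq Z_u$, which gives \ref{S2} for $A\geq\ell$. Moreover, $|L_u(z)\cap C_u|\leq\delta n$ for all $z\in D_u$, which gives \ref{S3}.

Let $\mathfrak S$ be the family of systems obtained in this way from all $\Gamma$. A system is determined by the samples, the selected vertices and the edges of $\Gamma$ that contain a sampled vertex. Indeed, these edges determine $L_u(z)$ for every selected $z$, and they determine for every $z$ which terms of $S_0$ lie in $L_u(z)$. Hence
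$$|\mathfrak S|\leq n^{(\ell+1)s}\,(n+1)^{\ell n^2}\,2^{(\ell+1)sn^2}\leq\exp(An^{12/5})$$
for a suitable $A=A(\delta)$.
\end{proof}

Let $J_1=K_4^{(3)}$. Let $J_2$ be the $3$-graph on $x_1,\dots,x_4,y_1,\dots,y_4$ whose edges are the four triples $x_hx_jx_l$ and the twelve triples $y_ix_jx_l$ with $i,j,l$ distinct. For a given system, we call a tuple of distinct vertices
\begin{itemize}
\item $(x,x',y,y')$ a \textit{$1$-frame} if $y,y'\notin D_{xx'}$ and $x,x'\notin D_{yy'}$;
\item $(x_1,\dots,x_4,y_1,\dots,y_4)$ a \textit{$2$-frame} if $y_i\notin C_{x_jx_l}$ for all distinct $i,j,l$.
\end{itemize}
An $i$-frame is \textit{present} in a $3$-graph if it is an embedding of $J_i$ into it.

\begin{lemma}\label{frames}
For every $\gamma>0$ there are $\delta,\eta>0$ such that for large $n$ the following holds. A system that has at most $\delta n^4$ conflicts with some $\gamma$-dense $3$-graph has at least $\eta n^4$ $1$-frames or at least $\eta n^8$ $2$-frames.
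\end{lemma}

\begin{proof}
By the product version of Ramsey's theorem (see \cite{GRS}) there is an absolute constant $M$ with the following property. For every system, any three disjoint $M$-sets have subsets $X_1,X_2,X_3$ of size four such that for all $i\neq j$, the truth values of $y\in C_u$ and of $y\in D_u$ are constant over pairs $u\subseteq X_i$ and vertices $y\in X_j$.

Take $\xi=\xi(\gamma,M)$ from Lemma~\ref{supersat} and let $\delta=\xi/(2(3M)^4)$. Then at least $\xi n^{3M}/2$ embeddings of $K_{M,M,M}$ into the $\gamma$-dense $3$-graph have no conflict in their image. Consider one of them and choose $X_1,X_2,X_3$ in its three classes.

If $y\notin C_u$ for some $i\neq j$, $u\subseteq X_i$ and $y\in X_j$, then $X_i$ and $X_j$ form a $2$-frame. Otherwise all such $y$ lie in $C_u$. Then no vertex $z\in X_j$ lies in $D_u$, because $u$, a vertex $y$ of the third set and $z$ would form a conflict. So two vertices of $X_1$ and two of $X_2$ form a $1$-frame.

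Thus for some $i\in\{1,2\}$ at least $\xi n^{3M}/4$ embeddings contain an $i$-frame. A tuple of $r$ vertices lies in at most $(3M)^rn^{3M-r}$ embeddings, so $\eta=\xi/(4(3M)^8)$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}\ref{K4one}]
Take $\delta$ and $\eta$ from Lemma~\ref{frames} for $\gamma/2$, and then $A$ and $\mathfrak S$ from Lemma~\ref{containers}. Let $C\geq2$ be large in terms of $A$ and $\eta$. We claim that a.a.s.\ the following holds for every system in $\mathfrak S$.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If it has at least $\eta n^4$ $1$-frames, then one of them remains present in $R$ after the deletion of any set of at most $An^{13/5}$ edges.
\item\label{R2} If it has at least $\eta n^8$ $2$-frames, then one of them is present in $R$.
\end{enumerate}

For \ref{R1}, obtain $R'$ from $R$ by keeping each edge with probability $1/2$. If $R$ violates \ref{R1}, then with conditional probability at least $2^{-An^{13/5}}$ no $1$-frame is present in $R'$. Every $J'\subseteq J_1$ with an edge has $20v(J')-7e(J')\geq52$. By Lemma~\ref{janson} applied to $R'$, a given system violates \ref{R1} with probability at most
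$$2^{An^{13/5}}\exp\big(-c_{J_1}\eta^2Cn^{13/5}/2\big)\leq\exp(-n^{13/5}).$$

For \ref{R2}, we check that every $J'\subseteq J_2$ with an edge has $20v(J')-7e(J')\geq48$. Each $y_i$ has degree at most three, so with its edges it contributes at least $-1$. If $J'$ contains three or four of the $x_j$, these and the edges among them contribute at least $52$. If it contains two, they contribute $40$, and each $y_i$ in $J'$, of which there is at least one, contributes at least $13$. By Lemma~\ref{janson}, a given system violates \ref{R2} with probability at most
$$\exp\big(-c_{J_2}\eta^2Cn^{12/5}\big)\leq\exp(-2An^{12/5}).$$
A union bound over $\mathfrak S$ proves the claim.

Fix such an $R$. Suppose that for some $\gamma$-dense $G$ there is a colouring of $G\cup R$ without a monochromatic $K_4^{(3)}$. By symmetry we may assume that the $3$-graph $\Gamma$ of red edges is $\gamma/2$-dense. Take the system in $\mathfrak S$ that Lemma~\ref{containers} provides for $\Gamma$. By \ref{S3} and Lemma~\ref{frames}, it satisfies the hypothesis of \ref{R1} or of \ref{R2}.

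In the first case, delete from $R$ all triples $u\cup\{y\}$ with $y\in N_\Gamma(u)\setminus D_u$. By \ref{S2} and \ref{R1}, some $1$-frame is still present. A red edge of this frame would have been deleted, so it is a blue $K_4^{(3)}$.

In the second case some $2$-frame is present in $R$. By \ref{S1} its twelve edges $y_ix_jx_l$ are blue. Each triple in $\{x_1,\dots,x_4\}$ forms a simplex with three of these edges and is therefore red. So $x_1,\dots,x_4$ span a red $K_4^{(3)}$. Both cases contradict the choice of the colouring.
\end{proof}

\end{document}
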